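\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pra}{\Phi^{\mathrm{rand}}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\title[Discrepancy bounds in short intervals]{Discrepancy bounds for the distribution of the Riemann zeta-function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the distribution of $\log\zeta(\sigma+it)$ on an interval with that of the random Euler product. For $\frac12<\sigma<1$ and almost every interval of length $H$ at height $T$, we show that the discrepancy is $\ll H^{-c/\log\log H}+(\log T)^{-3\sigma/2}$. This strengthens the bound $(\log T)^{-\sigma}$ of Lamzouri, Lester and Radziwi\l\l\ for $[T,2T]$. Any essential improvement in the dependence on $H$ would settle an open Diophantine problem.

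For $\sigma\ge1$ we prove the bound $(\log H)^{-3\sigma+3/2+\varepsilon}$ on every interval of length $H$, at any height. For $\frac12<\sigma<1$ we also reach the exponent $2\sigma$ on $[T,2T]$, in mean square over the position of the test rectangle.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For each prime $p$ choose a point $X(p)$ on the unit circle, uniformly and independently, and extend $X$ completely multiplicatively. For $\sigma>\frac12$ put
\[
\zeta(\sigma,X)=\prod_p\big(1-X(p)p^{-\sigma}\big)^{-1}.
\]
By the work of Bohr and Jessen \cite{BJ}, the law of $\log\zeta(\sigma,X)$ is the limiting distribution of $\log\zeta(\sigma+it)$. How long a stretch of the vertical line is needed to see this law to a given accuracy?

Write $\pr_I$ and $\ex_I$ for probability and expectation when $t$ is uniform in an interval $I$, and let
\[
D_\sigma(I)=\sup_{\R}\Big|\pr_I\big(\log\zeta(\sigma+it)\in\R\big)-\pr\big(\log\zeta(\sigma,X)\in\R\big)\Big|,
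\]
where $\R$ ranges over axis-parallel rectangles. Improving on Harman and Matsumoto \cite{HM}, Lamzouri, Lester and Radziwi\l\l\ \cite[Theorem 1.1]{LLR} proved that
\begin{equation}\label{LLR}
D_\sigma([T,2T])\ll\frac1{(\log T)^\sigma}\quad(\tfrac12<\sigma<1),\qquad D_1([T,2T])\ll\frac{\log\log T}{\log T}.
\end{equation}
Nakai \cite{Na}, who extends the first estimate to general shifts, records it as the best known. Our main result gives a stronger bound on almost all short intervals. It saves nearly a power of the length, down to a level determined by the height.

\begin{theorem}\label{almost}
Fix $\frac12<\sigma<1$. There is $c=c(\sigma)>0$ such that, whenever $16\le H\le T$,
\[
D_\sigma([t,t+H])\ll H^{-c/\log\log H}+\frac1{(\log T)^{3\sigma/2}}
\]
for all $t\in[T,2T]$ outside a set of measure $\ll TH^{-c/\log\log H}$.
\end{theorem}

Thus intervals of length $(\log T)^{C\log\log\log T}$ almost always do better than \eqref{LLR}. Averaging over $t$ with $H=\sqrt T$ recovers the first bound in \eqref{LLR} with exponent $3\sigma/2$.

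One would like to delete $\log\log H$ from the exponent. The next result shows what this would entail.

\begin{proposition}\label{lower}
Fix $\frac12<\sigma<1$. Let $y$ be large, let $q\ne r$ be divisors of $\prod_{p\le y}p$, and let $0<H\le 1/|\log(q/r)|$. Then, for some $C=C(\sigma)$,
\[
\liminf_{T\to\infty}\frac1T\int_T^{2T}D_\sigma([t,t+H])\,dt\ge e^{-Cy/\log y}.
\]
\end{proposition}

If $r(r+1)=\prod_{p\le y}p$, we may take $q=r+1$ and $H=r$, so that $y\sim2\log H$. Hence either Theorem \ref{almost} is sharp in $H$ apart from the value of $c$, or this equation has finitely many solutions. The largest known solution is $714\cdot715$, and finiteness has been open since the paper of Nelson, Penney and Pomerance \cite{NPP}.

We turn to bounds with no exceptional set. When $\sigma<1$, universality produces arbitrarily long intervals on which $\zeta(\sigma+it)$ is almost constant. A bound tending to zero with the length alone is therefore possible only for $\sigma\ge1$, and we prove one throughout that range.

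\begin{theorem}\label{every}
\textup{(i)} Fix $\sigma\ge1$ and $\varepsilon>0$. Every interval $I$ of length $H\ge16$ satisfies
\[
D_\sigma(I)\ll(\log H)^{-3\sigma+3/2+\varepsilon}.
\]
\textup{(ii)} Fix $\frac12\le\Theta<\sigma<1$, and suppose that $\zeta(s)\ne0$ for $\re s>\Theta$. If $T$ is large and $(\log T)^{4/(\sigma-\Theta)}\le H\le T$, then $D_\sigma([T,T+H])\ll(\log H)^{-3\sigma/2}$.
\end{theorem}

Part (i) improves the second bound in \eqref{LLR} and frees it from the height. For $\sigma>1$ the exponent $3\sigma-\frac32$ exceeds $3\sigma/2$, while the exponent in \cite{HM} is below $\frac12$. Part (ii) is a quantitative counterpart of a theorem of Lee and Pa\'nkowski \cite{LP}, who obtain universality in intervals of this kind on the Riemann hypothesis. The recent preprint \cite{OA}, which we do not use, states that $\Theta=\frac78$ is admissible.

Inside the strip we gain a further power of $\log T$ for a rectangle in typical position.

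\begin{theorem}\label{square}
Fix $\frac12<\sigma<1$ and a rectangle $\R$. Let $\mu_T$ be the law of $\log\zeta(\sigma+it)$ on $[T,2T]$, and $\mu$ that of $\log\zeta(\sigma,X)$. Then, with $dz$ denoting area measure,
\[
\bigg(\int_0^{2\pi}\!\!\int_{\mathbb C}\big|(\mu_T-\mu)(z+e^{i\alpha}\R)\big|^2dz\,d\alpha\bigg)^{1/2}\ll\frac{(\log\log T)^{1/2}}{(\log T)^{2\sigma}}.
\]
\end{theorem}

We expect that $D_\sigma([T,2T])\ll_A(\log T)^{-A}$ for every $A$. We have not proved this, and in particular we cannot remove the second term in Theorem \ref{almost}.

\section{Key ideas and detailed results}

From now on $n$ denotes a prime power, and $c,C$ are positive constants that may change from line to line. All constants may depend on the parameters declared to be fixed. Put $\lambda_n=\Lambda(n)/(n^\sigma\log n)$ and
\[
R_Y(t)=\sum_{n\le Y}\lambda_nn^{-it},\qquad J_Y(t)=\big(R_Y(t),R_Y'(t),R_Y''(t)\big)\in\mathbb C^3.
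\]
Replacing $n^{-it}$ by $X(n)$ defines $J_Y(X)$, where $Y=\infty$ is allowed. With $w\cdot z=\re\sum\bar w_jz_j$, let
\[
\Phi_I(w)=\ex_I\,e^{iw\cdot J_Y(t)},\qquad\Pra_Y(w)=\ex\,e^{iw\cdot J_Y(X)},
\]
and $\Omega_L=\{w\in\mathbb C^3:|w_0|\le L,\ |w_1|,|w_2|\le\sqrt L\}$.

In \cite{LLR}, control of the characteristic function up to frequency $L$ gives discrepancy $1/L$. Our measure is carried by a smooth curve, and the smoothing error cancels wherever the curve crosses a side of the rectangle transversally. The integration by parts familiar from the method of stationary phase exploits this.

\begin{proposition}\label{smooth}
Fix $\sigma>\frac12$. Let $L\ge2$ and $|I|\ge L$, and suppose that for some $Y$
\begin{enumerate}
\item[(a)] $\ex_I|J_Y|^2\le L$;
\item[(b)] $|\Phi_I(w)-\Pra_\infty(w)|\le L^{-8}$ for all $w\in\Omega_L$;
\item[(c)] $\pr_I\big(|\log\zeta(\sigma+it)-R_Y(t)|>L^{-2}\big)\le L^{-2}$.
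\end{enumerate}
Then $D_\sigma(I)\ll L^{-3/2}$.
\end{proposition}

On a single interval of length $H$, the method of \cite{LLR} handles frequencies up to about $(\log H)^\sigma$. On average over intervals, the admissible range depends only on the height.

\begin{theorem}\label{variance}
Fix $\frac12<\sigma<1$ and $B\ge3$, and let $Y=(\log T)^B$. There are $c_1,c_2>0$ such that, for $16\le H\le T$, $L\le c_1(\log T)^\sigma$ and $w\in\Omega_L$,
\[
\frac1T\int_T^{2T}\big|\Phi_{[t,t+H]}(w)-\Pra_Y(w)\big|^2dt\ll H^{-c_2/\log\log H}.
\]
\end{theorem}

The next estimate holds on every interval. For $\sigma>1$ it reaches frequencies at which far more than $\log H$ primes contribute large phases, too many to be jointly equidistributed.

\begin{theorem}\label{vino}
Fix $\sigma\ge1$, $0<\varepsilon<\frac12$ and $B\ge3$. Let $|I|=H$ be large and $Y=(\log H)^B$. For $|w|\le(\log H)^{2\sigma-1-\varepsilon}$ we have
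\[
\Phi_I(w)=\Pra_Y(w)+O\big(\exp(-(\log H)^c)\big).
\]
\end{theorem}

Here we borrow from Vinogradov's method (see \cite[Chapter VI]{Ti}) and from the double large sieve of Bombieri and Iwaniec \cite{BI}. We introduce $m$ shifts $h_j$ and sort them by the sums $\sum_jp^{-ih_j}$ for $p\le P$. Within each class these primes cancel, and the remaining primes can be treated by moments. This allows $P$ to be almost $(\log H)^2$.

Theorem \ref{square} starts from Plancherel's identity, as in Beck's work on irregularities of distribution \cite{Be}. It then uses a short average along the curve.

\section{Preliminary lemmas}

For a sequence $b=(b_n)_{n\le Y}$ write $b(t)=\re\sum b_nn^{-it}$ and $b(X)=\re\sum b_nX(n)$, and set
\[
\ell_y(b)=\sum_{n\le y\text{ or }n\text{ composite}}|b_n|,\qquad v_y(b)=\sum_{p>y}|b_p|^2.
\]
For distinct positive integers $q,r$ we have
\begin{equation}\label{orth}
|\ex_I(q/r)^{it}|\le2\max(q,r)/|I|.
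\end{equation}
The first two lemmas are a form of the moment comparison in \cite{LLR}, which goes back to Selberg.

\begin{lemma}\label{moments}
Let $Y\ge2$, let $K\ge1$ be an integer, and let $|I|\ge Y^{10K}$. If $\ell_y(b)+\sqrt{Kv_y(b)}\le K/10$ for some $y$, then
\[
\ex_Ie^{ib(t)}=\ex e^{ib(X)}+O(e^{-K}).
\]
\end{lemma}

\begin{proof}
Since $\ex|\sum_{p>y}b_pX(p)|^{2K}\le K!\,v_y(b)^K$, Minkowski's inequality gives $\ex\,b(X)^{2K}\le(K/10)^{2K}\le e^{-K}(2K)!$. Also $\sum|b_n|\le K\sqrt Y$, so by \eqref{orth}
\[
\sum_{j\le2K}\frac{|\ex_Ib(t)^j-\ex\,b(X)^j|}{j!}\le\frac2{|I|}\sum_{j\le2K}\frac{(KY^{3/2})^j}{j!}\le\frac{2e^KY^{3K}}{|I|}\ll e^{-K}.
\]
Now use $|e^{ix}-\sum_{j<2K}(ix)^j/j!|\le x^{2K}/(2K)!$.
\end{proof}

\begin{lemma}\label{strip}
Fix $\frac12<\sigma<1$ and put $\theta=\frac12\min(1-\sigma,\sigma-\frac12)$. If $y\ge2$ and $|b_n|\le Un^{-\sigma}\max(n/y,y/n)^\theta$, then
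\begin{equation}\label{size}
\ell_y(b)\ll Uy^{1-\sigma}/\log y,\qquad v_y(b)\ll U^2y^{1-2\sigma}/\log y.
\end{equation}
If moreover $y=\log|I|$ is large, $Y=y^B$ with $B\ge3$ fixed, and $U\le cy^\sigma$ with $c$ small enough, then
\begin{equation}\label{range}
\ex_Ie^{ib(t)}=\ex e^{ib(X)}+O(e^{-cy/\log y}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma+\theta<1$ and $\sigma-\theta>\frac12$, Chebyshev's bound and partial summation give \eqref{size}. For \eqref{range} apply Lemma \ref{moments} with $K=\lfloor y/(10B\log y)\rfloor$.
\end{proof}

\begin{lemma}\label{one}
If $\sum_{j\ge2}j|\beta_j|\le|\beta_1|/10$, then
\[
\Big|\ex\exp\Big(i\re\sum_{j\ge1}\beta_jX(p)^j\Big)\Big|\le1-c\min(1,|\beta_1|^2).
\]
\end{lemma}

\begin{proof}
Assume $\beta_1\ne0$, and put $f(x)=\re\sum\beta_je^{ijx}$ and $d=\frac12\min(1,1/|\beta_1|)$. On some arc of length $\pi/2$ we have $|\beta_1|/2\le f'\le2|\beta_1|$. Hence $\frac14\min(1,|\beta_1|)\le f(x+d)-f(x)\le1$ on a set of length at least $1$. Therefore
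\[
1-|\ex e^{if}|^2=\|e^{if}-\ex e^{if}\|_2^2\ge\tfrac14\|e^{if(\cdot+d)}-e^{if}\|_2^2\gg\min(1,|\beta_1|^2).\qedhere
\]
\end{proof}

We have $w\cdot J_Y(t)=b(t)$ and $w\cdot J_Y(X)=b(X)$, where
\begin{equation}\label{bw}
b_n=\lambda_nQ(\log n),\qquad Q(x)=\bar w_0-i\bar w_1x-\bar w_2x^2.
\end{equation}
For large $y$ put $\|Q\|_y=\max_{y\le x\le2y}|Q(\log x)|$. Lagrange interpolation gives
\begin{equation}\label{Q}
|Q(\log x)|\ll\|Q\|_y(1+|\log(x/y)|)^2\quad(x>0),\qquad|w|\ll\|Q\|_y\log^2y.
\end{equation}
Call a prime $p\in[y,2y]$ \emph{$y$-good} if $|Q(\log p)|\ge\frac12\|Q\|_y$. As $Q$ is quadratic, this inequality holds on a subinterval of $[\log y,\log2y]$ of length $\gg1$. So there are $\asymp y/\log y$ such primes. By \eqref{Q}, if $2y\le Y$ they satisfy
\begin{equation}\label{good}
|b_p|\gg\|Q\|_yy^{-\sigma},\qquad\sum_{j\ge2}j^2|b_{p^j}|\le|b_p|/10.
\end{equation}

\begin{lemma}\label{decay}
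Fix $\sigma>\frac12$ and let $2\le Y\le\infty$. For $|w|\le Y^\sigma$ we have $\Pra_Y(w)\ll\exp(-|w|^{1/(2\sigma)})$. The vector $J_\infty(X)$ has a Schwartz density on $\mathbb C^3$.
\end{lemma}

\begin{proof}
For large $|w|$ take $y=|w|^{2/(3\sigma)}$. By \eqref{Q}, \eqref{good} and Lemma \ref{one}, each $y$-good prime contributes a factor of modulus at most $1-c$. This proves the bound. All moments of $J_\infty(X)$ are finite, so all derivatives of $\Pra_\infty$ are bounded. By the Landau--Kolmogorov inequalities on unit balls, they inherit the rapid decay of $\Pra_\infty$. Thus $\Pra_\infty$ is a Schwartz function.
\end{proof}

Recall the mean value theorem $\ex_I|\sum a_nn^{-it}|^2\ll\sum|a_n|^2(1+n/|I|)$. Together with the orthogonality of the $X(n)$, it gives
\begin{equation}\label{easy}
\ex_I|J_Y|^2\ll1\quad(|I|\ge Y),\qquad\Pra_Y(w)-\Pra_\infty(w)\ll|w|Y^{-(2\sigma-1)/4}.
\end{equation}

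We quote two results of Granville and Soundararajan \cite[Section 2]{GS}, in the forms used in \cite{LLR} and \cite{LP}. First, if $\frac12<\sigma<1$ and $3\le Y\le T/2$, then
\begin{equation}\label{GS}
\log\zeta(\sigma+it)=R_Y(t)+O\big(Y^{-(2\sigma-1)/4}\log^3T\big)
\end{equation}
for $t\in[T,2T]$ outside a set of measure $\ll T^{5/4-\sigma/2}Y\log^5T$. Second, under the zero-free hypothesis of Theorem \ref{every}(ii), for $x\ge2$ and $t\ge x+3$,
\begin{equation}\label{GS2}
\log\zeta(\sigma+it)=R_x(t)+O(x^{\Theta-\sigma}\log^2x\,\log t).
\end{equation}

\begin{lemma}\label{trunc}
Let $I$ be an interval of large length $H$ as in either part of Theorem \ref{every}, and let $Y=(\log H)^B$ with $B\ge3$ fixed. Then
\[
\ex_I|\log\zeta(\sigma+it)-R_Y(t)|^2\ll Y^{-\min(1,2\sigma-1)}.
\]
\end{lemma}

\begin{proof}
In case (ii), take $x=\sqrt H$ in \eqref{GS2}, where the error is then $O(H^{-c})$. Apply the mean value theorem to the terms $Y<n\le\sqrt H$.

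In case (i), suppose first that $\sigma>1$. The terms $Y<n\le H^4$ contribute $\ll1/Y+(\log H)/H$. By Gallagher's inequality \cite[Theorem 1]{Ga} and the Brun--Titchmarsh theorem, the remaining terms contribute
\[
\ll H\int_{H^4/2}^\infty\Big(\sum_{x<n\le xe^{1/H}}\lambda_n\Big)^2\frac{dx}x\ll\frac1H\int_{H^4/2}^\infty\frac{dx}{x\log^2x}\ll\frac1H.
\]
These bounds are uniform in $\sigma>1$, so Fatou's lemma gives the case $\sigma=1$.
\end{proof}

\section{Bounding the discrepancy: Proof of Proposition \ref{smooth}}

Assume (a)--(c) and write $R_Y=u+iv$. Suppose that $G(z)=\int e^{iw\cdot z}d\nu(w)$, where $\nu$ is a measure on $\Omega_L$ of total variation $O(L^6)$. Then (b) gives
\begin{equation}\label{transfer}
\ex_IG(J_Y(t))=\ex G(J_\infty(X))+O(L^{-2}).
\end{equation}
We use the kernel
\[
F(x)=\frac{\sin^2(x/4)}{x^2}+\frac{\cos^2(x/4)}{(x-2\pi)^2}\asymp\frac1{1+x^2},
\]
whose Fourier transform is bounded and supported in $[-\frac12,\frac12]$.

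\begin{lemma}\label{anti}
For real $a,b$ put $\xi=L(u-a)$ and $\eta=L(v-b)$. Uniformly in $a,b$,
\begin{align}
\ex_I\,F(\xi)F(\sqrt L\,u')(1+|u''|)&\ll L^{-3/2},\label{A}\\
\ex_I\,F(\xi)F(\eta)(1+|v'|)&\ll L^{-2}.\label{B}
\end{align}
The same bounds hold with the roles of $u$ and $v$ exchanged.
\end{lemma}

\begin{proof}
Let $\omega(x)=1+L^6\sin^2(x/L^3)$. Then $1+|x|\ll\omega(x)+x^2/L^3$, and by (a) the term $x^2/L^3$ contributes $O(L^{-2})$ to either mean. With $\omega$ in place of the last factor, \eqref{transfer} applies. The resulting expectations have the stated size because $\omega(x)\le1+x^2$ and $J_\infty(X)$ has a Schwartz density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Moving the sides of a rectangle by $O(L^{-2})$ changes its probability in the model by $O(L^{-2})$. So by (c) we may replace $\log\zeta$ by $R_Y$ and consider only $\R=(a_1,a_2]\times(b_1,b_2]$. By (a) and Chebyshev's inequality we may assume that $\R\subset[-L^2,L^2]^2$.

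Fix a real even Schwartz function $\phi$ of integral $1$ with Fourier transform supported in $[-\frac12,\frac12]$. Put
\[
\chi(x)=\int_{-\infty}^x\phi,\qquad\psi=\mathbf 1_{(0,\infty)}-\chi,\qquad\psi_1(x)=\int_{-\infty}^x\psi.
\]
The function $\psi$ decays rapidly and is odd away from $0$, so $\psi_1$ also decays rapidly. Hence $\phi,\psi,\psi_1\ll F$.

Let $W$ be the convolution of $\mathbf 1_\R$ with $L^2\phi(Lx)\phi(Ly)$. Then \eqref{transfer} applies to $W$. Since $\phi$ is even and the limiting density is Schwartz, we get
\[
\ex_IW(R_Y(t))=\pr(\log\zeta(\sigma,X)\in\R)+O(L^{-2}).
\]
The difference $(\mathbf 1_\R-W)(R_Y(t))$ is a signed sum, over the four corners $(a,b)$, of
\[
\psi(\xi)\chi(\eta)+\chi(\xi)\psi(\eta)+\psi(\xi)\psi(\eta).
\]
The last term has mean $O(L^{-2})$ by \eqref{B}. By symmetry it remains to treat the first.

Let $M(x)=x/(x^2+1/L)$, so that
\[
|M(x)|\le\sqrt L,\qquad1-xM(x)\ll F(\sqrt Lx),\qquad M'(x)\ll LF(\sqrt Lx).
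\]
For almost all $t$,
\[
\psi(\xi)\chi(\eta)=\psi(\xi)\chi(\eta)\big(1-u'M(u')\big)+\frac1L\chi(\eta)M(u')\frac d{dt}\psi_1(\xi).
\]
The first summand has mean $O(L^{-3/2})$ by \eqref{A}. Integrating by parts, the mean of the second is
\[
-\ex_I\,\psi_1(\xi)\Big(\phi(\eta)v'M(u')+\frac1L\chi(\eta)M'(u')u''\Big)+O\Big(\frac1{\sqrt L\,|I|}\Big).
\]
By \eqref{B} and \eqref{A} this is also $O(L^{-3/2})$.
\end{proof}

\section{Almost all intervals: Proofs of Theorems \ref{variance} and \ref{almost}}

In both proofs we may assume that $H$, and hence $T$, is large.

\begin{proof}[Proof of Theorem \ref{variance}]
Let $b$ be as in \eqref{bw}, and let $h,h'$ be independent and uniform in $[0,H]$. We have
\[
\|Q\|_{\log T}\ll L+\sqrt L(\log\log T)^2\ll c_1(\log T)^\sigma.
\]
So, by \eqref{Q}, if $c_1$ is small then \eqref{range} applies on $[T,2T]$ to each of the sequences $b_nn^{-ih}$ and $b_n(n^{-ih}-n^{-ih'})$. Expanding the square, the mean in the theorem is $V+O(T^{-c/\log\log T})$, where
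\[
V=\ex\big|\ex_hg(X_h)-\ex g(X)\big|^2,\qquad g(X)=e^{ib(X)},\qquad X_h(p)=X(p)p^{-ih}.
\]
Put $y=c_0\log H$ with $c_0$ small. We bound $V$ in two cases.

\emph{Case 1: $\|Q\|_y\le y^\sigma$.} Write $g=\prod_pg_p(X(p))$ with $g_p(z)=\sum_{j\in\mathbb Z}a_{p,j}z^j$. Thus $g=\sum a(q/r)X(q)\overline{X(r)}$, summed over coprime $q,r$. Let $\alpha=1/\log y$. Parseval's identity and \eqref{orth} give
\[
V\le\sum_{q\ne r}|a(q/r)|^2\min\Big(1,\frac{2qr}H\Big)^2\le4H^{-\alpha}\prod_p\sum_j|a_{p,j}|^2p^{\alpha|j|}.
\]
Put $b^*_n=b_nn^{\alpha/2}$ and $\beta_p=\sum_{j\ge1}|b^*_{p^j}|$. The norm $\sum_j|a_j|p^{\alpha|j|/2}$ on Fourier series is submultiplicative, so $g_p-1$ has norm at most $e^{\beta_p}-1$. Since $|a_{p,0}|\le1$,
\[
\sum_j|a_{p,j}|^2p^{\alpha|j|}\le1+(e^{\beta_p}-1)^2\le\exp\big(3\min(\beta_p,\beta_p^2)\big).
\]
By \eqref{Q}, and since $\alpha\le\theta$ and $y^\alpha=e$, the bounds \eqref{size} hold for $b^*$ with $U\ll y^\sigma$. Therefore
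\[
\sum_p\min(\beta_p,\beta_p^2)\ll\ell_y(b^*)+v_y(b^*)\ll y/\log y.
\]
So $V\ll\exp(-(1-Cc_0)\log H/\log y)$, with $C$ independent of $c_0$. This suffices when $c_0$ is small.

\emph{Case 2: $\|Q\|_y>y^\sigma$.} For each $y$-good prime apply Lemma \ref{one} with $\beta_j=b_{p^j}(p^{-ijh}-p^{-ijh'})$. Its hypothesis follows from \eqref{good}, because $|z^j-1|\le j|z-1|$ on the unit circle. As $|b_p|\gg1$, we obtain, for some $0<c\le\frac14$,
\[
V\le\ex_{h,h'}\big|\ex\,g(X_h)\overline{g(X_{h'})}\big|\le\ex_{h,h'}\prod_{p\ y\text{-good}}\big(1-c|p^{i(h-h')}-1|^2\big).
\]
Each factor is $1-2c+cp^{i(h-h')}+cp^{-i(h-h')}$, whose coefficients are nonnegative with sum $1$. By \eqref{orth},
\[
V\le\prod_{p\ y\text{-good}}(1-2c)+\frac2H\prod_{p\le2y}p\ll e^{-cy/\log y}+H^{3c_0-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Take $Y=(\log T)^B$ with $B=100/(2\sigma-1)$, and put
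\[
\Delta=H^{-c_2/\log\log H},\qquad L=\min\big(\Delta^{-1/200},\,c_1(\log T)^\sigma\big).
\]
It suffices to show that each hypothesis of Proposition \ref{smooth} holds for $I=[t,t+H]$, except for a proportion $O(\Delta^{1/200})$ of $t\in[T,2T]$.

If $H\ge Y$, then (a) always holds by \eqref{easy}. If $H<Y$, then $L=\Delta^{-1/200}$. The average of $\ex_I|J_Y|^2$ over $t$ is $O(1)$, so (a) fails for a proportion $O(1/L)$.

Next choose an $L^{-10}$-net in $\Omega_L$ with $O(L^{66})$ points. By Theorem \ref{variance}, we have $|\Phi_I-\Pra_Y|\le L^{-9}$ on the whole net, except for a proportion $O(L^{84}\Delta)=O(\Delta^{1/2})$ of $t$. When (a) holds, both functions have Lipschitz constant $O(\sqrt L)$. Then (b) follows from \eqref{easy}.

Finally, by \eqref{GS} on $[T,4T]$ and Markov's inequality, (c) fails for a proportion $O(L^2T^{-c})$.
\end{proof}

\section{Every interval: Proofs of Theorems \ref{vino} and \ref{every}}

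\subsection{Preliminaries}

Let $b$ be as in \eqref{bw} and $U=|w|$, so that $b_n\ll Un^{-\sigma}\log^2n$. In this subsection we assume that
\begin{equation}\label{Urange}
(\log H)^{1/3}<U\le(\log H)^{2\sigma-1-\varepsilon}.
\end{equation}
Fix a small $\delta>0$ and define $P,K,m$ by
\[
U^2P^{1-2\sigma}=P^\delta,\qquad K=\lfloor P^{1/2+\delta}\rfloor,\qquad m=\lfloor P^{1/2-\delta}\log P\rfloor.
\]
If $\delta$ is small in terms of $\sigma$ and $\varepsilon$, then $K\le(\log H)^{1-\delta}$ and $(\log H)^c\le P\le(\log H)^2$. In particular $Y^{10K}\le\sqrt H$. We have
\begin{equation}\label{tail}
v_P(b)\le P^{\delta+o(1)},\quad\max_{p>P}|b_p|^2\le P^{\delta-1+o(1)},\quad\sum_{\substack{n>P\\ n\text{ composite}}}|b_n|\le P^{\delta/2+o(1)}.
\end{equation}
Let $\mathcal B$ be the set of $(P\log^3P)$-good primes, and $N=|\mathcal B|$. These primes are less than $Y$, and by \eqref{Q} and \eqref{good}
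\begin{equation}\label{block}
N\asymp P\log^2P,\qquad|b_p|^2=P^{\delta-1+o(1)}\quad(p\in\mathcal B).
\end{equation}
Let $\h=(h_1,\dots,h_m)$ be uniform in $[0,\sqrt H]^m$, and put $S_n(\h)=\sum_{j\le m}n^{-ih_j}$.

\begin{lemma}\label{upper}
The sum $\Sigma=\sum_{p>P}|b_pS_p(\h)|^2$ exceeds $K/1600$ with probability $O(e^{-K})$.
\end{lemma}

\begin{proof}
Let $\widetilde\Sigma$ be the same sum with $S_p$ replaced by $\widetilde S_p=\sum_{j\le m}X_j(p)$, where the $X_j$ are independent copies of $X$. The coefficients in the expansion of $\Sigma^K$ have sum $(m^2v_P(b))^K\le Y^K$. So \eqref{orth} gives
\[
|\ex\Sigma^K-\ex\widetilde\Sigma^K|\le2Y^{2K}/\sqrt H\le1.
\]
The $\widetilde S_p$ are independent and $\ex|\widetilde S_p|^{2k}\le k!\,m^k$. With $A=10^5$, it follows from \eqref{tail} that
\[
\ex e^{A\widetilde\Sigma}\le\prod_{p>P}(1-Am|b_p|^2)^{-1}=e^{o(K)}.
\]
Hence $\ex\widetilde\Sigma^K\le K!\,A^{-K}e^{o(K)}\le(K/A)^K$. Markov's inequality finishes the proof.
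\end{proof}

\begin{lemma}\label{spread}
There is $c>0$ such that, for all complex numbers $(z_p)_{p\in\mathcal B}$,
\[
\pr\Big(\sum_{p\in\mathcal B}|S_p(\h)-z_p|^2\le cmN\Big)\le e^{-cmK}.
\]
\end{lemma}

\begin{proof}
Let $(\xi_p)_{p\in\mathcal B}$ be independent circular complex Gaussians with $\ex|\xi_p|^2=\kappa=K/(400N)$. Then
\begin{align*}
\ex_\h\exp\Big(-\frac\kappa4\sum_{p\in\mathcal B}|S_p-z_p|^2\Big)&=\ex_\xi\ex_\h\exp\Big(i\re\sum_{p\in\mathcal B}\xi_p(S_p-z_p)\Big)\\
&\le\ex_\xi\Big|\ex_{h_1}\exp\Big(i\re\sum_{p\in\mathcal B}\xi_pp^{-ih_1}\Big)\Big|^m.
\end{align*}
By Chernoff's bound, outside an event of probability $O(e^{-cN})$ we have $\sum|\xi_p|^2\le K/100$, and $|\xi_p|^2\ge\kappa$ for at least $N/4$ primes. For such $\xi$, Lemmas \ref{moments} and \ref{one} bound the inner mean by $(1-c\kappa)^{N/4}+O(e^{-K})\le e^{-c'K}$.

Since $mK=o(N)$, the whole expression is at most $2e^{-c'mK}$. By Markov's inequality, the probability in the lemma is at most $2e^{cmK/1600-c'mK}$. Take $c$ small.
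\end{proof}

\subsection{Proofs of Theorems \ref{vino} and \ref{every}}

\begin{proof}[Proof of Theorem \ref{vino}]
If $U\le(\log H)^{1/3}$, apply Lemma \ref{moments} with $y=2$ and $K=\lfloor\log H/(10\log Y)\rfloor$, noting that $\ell_2(b)\ll U$ and $v_2(b)\ll U^2$. So assume \eqref{Urange}. Then $\Pra_Y(w)$ is negligible by Lemma \ref{decay}, and we must bound $\Phi_I(w)$.

Put $G_\h(t)=\prod_{j\le m}e^{ib(t+h_j)}$, and let $\|\cdot\|$ be the norm of $L^2(\pr_I)$. Shifting $t$ and applying H\"older's inequality, we get
\begin{equation}\label{holder}
|\Phi_I(w)|\le\ex_I\big|\ex_{h_1}e^{ib(t+h_1)}\big|+2H^{-1/2}\le\|\ex_\h G_\h\|^{1/m}+2H^{-1/2}.
\end{equation}
Discard the $\h$ with $\Sigma>K/1600$. Sort the others into classes $\mathcal C$ according to which square of a grid of mesh $1/P$ contains $b_nS_n(\h)$, for each $n\le P$. There are $O(P/\log P)$ such $n$, and $|b_nS_n|\le P^{O(1)}$. So there are at most $e^{CP}$ classes.

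Let $\h,\h'$ lie in the same class. Then $G_\h\overline{G_{\h'}}=e^{id(t)}$ with $d_n=b_n(S_n(\h)-S_n(\h'))$. By construction and \eqref{tail},
\[
\ell_P(d)\le2+mP^{\delta/2+o(1)}=o(K),\qquad\sqrt{Kv_P(d)}\le K/20.
\]
Lemma \ref{moments} therefore gives $\ex_IG_\h\overline{G_{\h'}}=\ex e^{id(X)}+O(e^{-K})$. For $p\in\mathcal B$ we have $|d_p|\le2m|b_p|\le1$. Applying Lemma \ref{one} to the term $d_pX(p)$ alone, we find
\begin{align*}
|\ex e^{id(X)}|&\le\prod_{p\in\mathcal B}\Big(1-c|d_p|^2+\sum_{j\ge2}|d_{p^j}|\Big)\\
&\le\exp\Big(-c\sum_{p\in\mathcal B}|d_p|^2+mP^{\delta/2+o(1)}\Big).
\end{align*}
By \eqref{block} and Lemma \ref{spread} with $z_p=S_p(\h')$, we have $\sum_{\mathcal B}|d_p|^2\ge mP^{\delta-o(1)}$ outside a set of pairs $(\h,\h')$ of product measure at most $e^{-cmK}$. Consequently
\[
\|\ex_\h\mathbf 1_{\mathcal C}(\h)G_\h\|^2\ll\pr(\mathcal C)^2\exp(-2mP^{\delta/2})+e^{-cmK}.
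\]
Take square roots, sum over the classes, and use Lemma \ref{upper} for the discarded $\h$. Since $mK\asymp P\log P$, this gives
\[
\|\ex_\h G_\h\|\ll\exp(-mP^{\delta/2})+e^{CP-cmK/2}+e^{-K}\ll\exp(-mP^{\delta/2}).
\]
By \eqref{holder}, $\Phi_I(w)\ll\exp(-P^{\delta/2})+H^{-1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
We may assume that $H$ is large and $\varepsilon<\frac12$. Let $Y=(\log H)^B$ with $B$ large in terms of $\sigma$. In case (i) take $L=\frac12(\log H)^{2\sigma-1-\varepsilon/2}$. In case (ii) take $L=c(\log H)^\sigma$ with $c$ small.

Hypothesis (a) of Proposition \ref{smooth} follows from \eqref{easy}. Hypothesis (c) follows from Lemma \ref{trunc} and Chebyshev's inequality. For (b), combine \eqref{easy} with Theorem \ref{vino} in case (i), and with \eqref{Q} and \eqref{range} in case (ii). Hence $D_\sigma(I)\ll L^{-3/2}$.
\end{proof}

\section{Mean square discrepancy: Proof of Theorem \ref{square}}

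Let $I=[T,2T]$ and $Y=(\log T)^{100/(2\sigma-1)}$, and let $L=c(\log T)^\sigma$ with $c$ small. In this section $w\in\mathbb C$, and $\Psi(w)=\ex_Ie^{iw\cdot R_Y(t)}$.

\begin{lemma}\label{two}
Let $L\le U\le|w|\le2U$ and $|w-w'|\le L$, and let $\tau=h-h'$ satisfy $|\tau|\le L/(U\log\log T)$. Put $\rho=|w-w'|+U|\tau|$. Then
\[
\ex_I\exp\big(iw\cdot R_Y(t+h)-iw'\cdot R_Y(t+h')\big)\ll(1+\rho)^{-5}.
\]
\end{lemma}

\begin{proof}
The phase is $b(t)$ with $b_n=\lambda_nn^{-ih'}q(\log n)$, where $q(x)=\bar we^{-i\tau x}-\bar w'$. For $x\ge0$,
\[
|q(x)|\le|w-w'|+2U|\tau|x\le L(1+2x/\log\log T).
\]
So \eqref{range} applies, and its error is acceptable because $\rho\le2L$. It remains to bound $\ex e^{ib(X)}$ for large $\rho$.

We claim that $|q|\gg\rho/\log\rho$ on one third of the interval $[\log\sqrt\rho,\log2\sqrt\rho]$. If $U|\tau|\le\rho/(10\log\rho)$, then $|q|\ge\rho/2$ on the whole interval. Otherwise we use $|q(x)-q(x')|\gg U|\tau||x-x'|$, which gives the claim on the first or the last third.

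There are $\gg\sqrt\rho/\log\rho$ primes whose logarithms lie in that third. They satisfy $|b_p|\ge1$. Since $|q(x)|\le2\rho(1+x)$, they also satisfy the hypothesis of Lemma \ref{one}. Hence $|\ex e^{ib(X)}|\le\exp(-c\sqrt\rho/\log\rho)$.
\end{proof}

\begin{lemma}\label{annulus}
For $U\ge L$ we have
\[
E(U):=\int_{U\le|w|\le2U}|\Psi(w)|^2dw\ll U^2L^{-3}\log\log T.
\]
\end{lemma}

\begin{proof}
Choose $a(w)$ supported on the annulus, with $\|a\|_2=1$ and $\int a\Psi=E(U)^{1/2}$. Let $h,h'$ be independent and uniform in $[0,L/(U\log\log T)]$, and put
\[
G_t(z)=\int a(w)e^{iw\cdot z}\,\ex_he^{iw\cdot R_Y(t+h)}\,dw.
\]
Shifting $t$ shows that $E(U)^{1/2}=\ex_IG_t(0)+O(U/T)$. The frequencies of $G_t$ are at most $2U$, so $G_t$ is reproduced by convolution with $U^2\varphi(Uz)$ for a fixed Schwartz function $\varphi$. By Cauchy--Schwarz and $U\ge L$,
\[
|G_t(0)|^2\ll U^2\iint|G_t(x+iy)|^2F(Lx)F(Ly)\,dx\,dy.
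\]
The Fourier transform of $F(Lx)F(Ly)$ is $O(L^{-2})$ and is supported in the disc of radius $L$. Expanding the square, averaging over $t$ and applying Lemma \ref{two}, we obtain
\[
\ex_I|G_t(0)|^2\ll\frac{U^2}{L^2}\iint|a(w)a(w')|\,\ex_{h,h'}\big(1+|w-w'|+U|h-h'|\big)^{-5}dw\,dw'.
\]
The mean over $h,h'$ is $\ll L^{-1}(\log\log T)(1+|w-w'|)^{-4}$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
In coordinates parallel to its sides, the indicator of $\R$ has Fourier transform $\ll(1+|\re w|)^{-1}(1+|\operatorname{Im}w|)^{-1}$. Its mean square over rotations is therefore $\ll(1+|w|)^{-3}$. By Plancherel's identity, the double integral in the theorem is
\[
\ll\int_{\mathbb C}|\widehat\mu_T(w)-\widehat\mu(w)|^2\frac{dw}{(1+|w|)^3},
\]
where hats denote characteristic functions.

The range $|w|>L^4$ contributes $O(L^{-4})$ trivially. In the remaining range, \eqref{GS} gives $\widehat\mu_T=\Psi+O(L^{-10})$. For $|w|\le L$ we have $\Psi=\widehat\mu+O(L^{-10})$ by \eqref{range} and \eqref{easy}. For $|w|>L$ we have $\widehat\mu\ll L^{-10}$ by Lemma \ref{decay}. So by Lemma \ref{annulus} the integral is
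\[
\ll L^{-4}+\sum_{j\ge0}\frac{E(2^jL)}{(2^jL)^3}\ll L^{-4}\log\log T.\qedhere
\]
\end{proof}

\section{Appendix: A lower bound for the discrepancy}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $k=y^\sigma$ and $Z=|\zeta(\sigma,X)|^{2k}$. The Dirichlet coefficients $d_k$ of $\zeta^k$ are nonnegative, so
\[
\ex\,Z\overline{X(q)}X(r)\ge\frac{d_k(q)d_k(r)}{(qr)^\sigma}=\prod_{p\mid q}\Big(\frac yp\Big)^\sigma\prod_{p\mid r}\Big(\frac yp\Big)^\sigma\ge1.
\]
Put $A=2\,\ex Z^2$. By \cite[Proposition 3.2]{La}, $\log\ex|\zeta(\sigma,X)|^s\ll s^{1/\sigma}/\log s$ for large real $s$. Hence $A\le e^{Cy/\log y}$.

Replacing $Z$ by $\min(Z,A)=\int_0^A\mathbf 1_{Z>x}\,dx$ changes the expectation above by at most $\ex Z^2/A=\frac12$. So there is a half-plane $\mathcal H=\{z:\re z>x_0\}$ for which
\[
\gamma=\ex\,\mathbf 1_{\mathcal H}(\log\zeta(\sigma,X))\overline{X(q)}X(r)
\]
satisfies $|\gamma|\ge1/(2A)$.

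Let $f(t)=\mathbf 1_{\mathcal H}(\log\zeta(\sigma+it))-\pr(\log\zeta(\sigma,X)\in\mathcal H)$. By \eqref{range} and \eqref{GS}, the variables $\log\zeta(\sigma+it)$ and $(p^{-it})_{p\le y}$ converge jointly in law to their random models. Therefore, as $T\to\infty$,
\[
\frac1T\int_T^{2T}\Big(\frac qr\Big)^{it}\,\frac1H\int_0^Hf(t+h)\,dh\,dt\longrightarrow\frac\gamma H\int_0^H\Big(\frac qr\Big)^{-ih}dh.
\]
Since $H|\log(q/r)|\le1$, the limit has modulus at least $|\gamma|/2$. The inner average on the left has modulus at most $D_\sigma([t,t+H])$, and the proposition follows.
\end{proof}

\end{document}
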